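# Commutators of fractional integrals on Gauss space and on ℝⁿ: two weights and all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang characterized the $L^p(\gamma)\to L^q(\gamma)$ boundedness of commutators of local Gaussian fractional integrals on the line $1/p-1/q=\beta$. We characterize it for all $1<p,q<\infty$ and every pair of local $A_\infty$ weights. The same theorem holds for Euclidean Riesz potentials. For $p<q$ we remove the $A_\infty$ hypothesis, and so solve the Euclidean two-weight problem for $[b,I_\alpha]$ in that range.

## 1. Introduction

### Previous results

Let $d\gamma=\pi^{-n/2}e^{-|x|^2}dx$, $m(x)=\min\{1,1/|x|\}$ and $0<\beta<1$. Liu and Yang [LY] study
$$I_a^\beta f(x)=\int_{|x-y|<am(x)}\frac{f(y)\,d\gamma(y)}{\gamma(B(x,|x-y|))^{1-\beta}}$$
and the variant $\widetilde I_a^\beta$ with denominator $(e^{-|x|^2}|x-y|^n)^{1-\beta}$. Their main theorem assumes $1/p-1/q=\beta$ and $b\in L^1(\gamma)$. It says that $[b,\widetilde I_a^\beta]:L^p(\gamma)\to L^q(\gamma)$ is bounded exactly when $b\in\mathrm{BMO}(\gamma)$, and that the positive operator with $|b(x)-b(y)|$ in its kernel is then bounded too. This is the Gaussian form of Chanillo's theorem [Ch].

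The strongest later results that I know are these.

* On Gauss space there are one- and two-weight inequalities for the fractional integrals themselves; see [DHY].
* On $\mathbb R^n$, two-weight boundedness of $[b,I_\alpha]$ is characterized when $1/p-1/q=\alpha/n$ and both weights belong to $A_{p,q}$ [HRS].
* For general weights there are sufficient Orlicz bump conditions and weaker necessary conditions [CM, CI, WW, CLM]. Cruz-Uribe [CU] asked what two-weight boundedness implies about $b$. Wang and Zhang [WZ] gave a partial answer in 2026, assuming bounds for a whole family of weights.
* For Calderón–Zygmund operators, all pairs $(p,q)$ are understood, also with $A_p$ and $A_q$ weights [H, HOS, HLS, HO]. Those theorems do not cover fractional integrals.

### Setting

Put $d=n(1-\beta)$ and fix $a\in(0,\infty]$. Let $K$ be any measurable kernel with
$$K(x,y)\approx|x-y|^{-d}\ \text{ if }0<|x-y|<am(x),\qquad K(x,y)=0\ \text{ otherwise}.\tag{1}$$
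Let $\sigma,\omega\ge0$ be locally integrable weights and let $b:\mathbb R^n\to\mathbb C$ be measurable. Define
$$\mathcal Cf(x)=\int(b(x)-b(y))K(x,y)f(y)\,d\sigma(y),\qquad \mathcal C^+f(x)=\int|b(x)-b(y)|K(x,y)f(y)\,d\sigma(y).$$
A *test function* is a bounded function vanishing outside one of the sets $X_j=\{|x|+|b|+\sigma+\omega\le j\}$. Test functions are dense in $L^p(\sigma)$, and both integrals converge for them. Let $N$ and $A$ be the $L^p(\sigma)\to L^q(\omega)$ norms of $\mathcal C$ and $\mathcal C^+$ on test functions. Clearly $N\le A$.

The case $a=\infty$ contains $f\mapsto[b,I_{n\beta}](f\sigma)$. The case $a<\infty$ contains the commutators of $I_a^\beta$ and $\widetilde I_a^\beta$ from $L^p(v_1d\gamma)$ to $L^q(v_2d\gamma)$. Indeed, by [LY, (2.2), (2.3)], both operators have Lebesgue kernel $e^{-\beta|x|^2}K(x,y)$ with $K$ as in (1), so one takes
$$\sigma=(v_1e^{-|x|^2})^{1-p'},\qquad \omega=v_2e^{-(1+\beta q)|x|^2}.\tag{2}$$

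Cubes are half-open and parallel to the axes. A cube $Q$ is *$L$-admissible* if $\ell(Q)\le Lm(x)$ for all $x\in Q$. Put
$$L_0=a/\sqrt n,\qquad L_1=6a(1+6a\sqrt n).$$
A star on a quantity means that $(p,q,\sigma,\omega)$ is replaced by $(q',p',\omega,\sigma)$.

### New results

Define
$$G_L=\sup_{Q\subset Q'}\left(\int_Q\left(\int_{Q'}\frac{|b(x)-b(y)|^{p'}}{(\ell(Q)+|x-y|)^{dp'}}\,d\sigma(y)\right)^{q/p'}d\omega(x)\right)^{1/q},$$
where $Q\subset Q'$ are cubes and $Q'$ is $L$-admissible.

**Theorem 1 (arbitrary weights).** Let $1<p<q<\infty$. Then $N\approx A$ and
$$G_{L_0}+G_{L_0}^*\lesssim N\lesssim G_{L_1}+G_{L_1}^*,$$
with constants independent of $b,\sigma,\omega$. In particular, for the Riesz potential,
$$\|[b,I_{n\beta}](\,\cdot\,\sigma)\|_{L^p(\sigma)\to L^q(\omega)}\approx G_\infty+G_\infty^*.$$

When $a<\infty$ the two sides use different admissibility parameters. So on Gauss space Theorem 1 characterizes boundedness for all $a$, or for some $a$, but not for one prescribed $a$. The next theorem has no such gap.

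Say that a positive weight $\omega$ is *locally $A_\infty$* if for every finite $L$ there are $c,\theta>0$ such that
$$c\Big(\frac{|E|}{|Q|}\Big)^{1/\theta}\le\frac{\omega(E)}{\omega(Q)}\le c^{-1}\Big(\frac{|E|}{|Q|}\Big)^{\theta}\tag{3}$$
for all $L$-admissible $Q$ and measurable $E\subset Q$. When $a=\infty$ we require (3) for all cubes, which is the usual $A_\infty$ condition. The Gaussian factors in (2) do not affect the local condition.

For $\tau\in\{0,\frac13\}^n$ let
$$\mathcal D^\tau=\{2^{-k}([0,1)^n+j+(-1)^k\tau):k\in\mathbb Z,\ j\in\mathbb Z^n\},$$
and let $\mathcal D_L^\tau$ consist of the $L$-admissible cubes of this dyadic grid. Put
$$\kappa_Q=|Q|^{\beta-1},\quad w_Q=\kappa_Q^{p'}\sigma(Q),\quad \mu(Q)=\inf_{c\in\mathbb C}\int_Q|b-c|^q\,d\omega,\quad \frac1r=\Big(\frac1q-\frac1p\Big)_+.$$
For $\mathcal F\subset\mathcal D^\tau$, with all cubes ranging over $\mathcal F$, define
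$$\mathsf B(\mathcal F)=\begin{cases}\displaystyle\sup_R\ \mu(R)^{1/q}\Big(\sum_{Q\supseteq R}w_Q\Big)^{1/p'},&p<q,\\[3mm] \displaystyle\sup_R\Big(\frac1{\mu(R)}\sum_{Q\subseteq R}w_Q\,\mu(Q)^{p'}\Big)^{1/p'},&p=q,\\[3mm] \displaystyle\Big(\sum_Qw_Q\,\mu(Q)^{p'}\Big(\sum_{P\supseteq Q}w_P\,\mu(P)^{p'-1}\Big)^{r/q'}\Big)^{1/r},&p>q.\end{cases}$$
Here $0/0=0$, and $\mathsf B=\infty$ if some $\mu(Q)=\infty$. Let $[b]=\max_\tau\mathsf B(\mathcal D_1^\tau)$ if $a<\infty$, and $[b]=\max_\tau\mathsf B(\mathcal D^\tau)$ if $a=\infty$.

**Theorem 2 (all exponents).** Let $1<p,q<\infty$, and let $\sigma,\omega$ be locally $A_\infty$. Then
$$N\approx A\approx[b]+[b]^*.$$
The constants depend only on $n,\beta,a,p,q$ and the constants in (1) and (3). If $q<p$, the commutator is compact whenever it is bounded.

No relation between the two weights is assumed, and the fractional integral itself need not be bounded.

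**Corollary 3 (Gauss measure).** Let $T=I_a^\beta$ or $\widetilde I_a^\beta$. For all $1<p,q<\infty$, the norm of $[b,T]:L^p(\gamma)\to L^q(\gamma)$ is comparable to $[b]+[b]^*$, computed with
$$w_Q=\gamma(Q)^{p'(\beta-1/p)},\qquad\mu(Q)=\inf_c\int_Q|b-c|^q\,d\gamma.$$
If $p<q$ and $\beta<\min\{1/p,1/q'\}$, this is comparable to
$$\sup_{\tau,\ Q\in\mathcal D_1^\tau}\gamma(Q)^{\beta-\frac1p+\frac1q}\inf_c\Big(\frac1{\gamma(Q)}\int_Q|b-c|^s\,d\gamma\Big)^{1/s},\qquad s=\max\{q,p'\}.\tag{4}$$

When $1/p-1/q=\beta$, (4) is equivalent to the $\mathrm{BMO}(\gamma)$ seminorm by [LY, (2.8)]. This special case is the theorem of Liu and Yang.

The main difficulty is necessity when $q\le p$. There, conditions on single cubes are insufficient, and $N\approx A$ can fail for general weights (Section 9). The key step is Proposition 7.

## 2. Preliminaries

The norms $\|\cdot\|_p,\|\cdot\|_{p'}$ refer to $\sigma$, and $\|\cdot\|_q,\|\cdot\|_{q'}$ refer to $\omega$. We write $\langle h\rangle_Q^\omega$ for the $\omega$-average of $h$ on $Q$. The dyadic maximal operator $M_\omega$ of any one grid is bounded on $L^s(\omega)$ for $s>1$.

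Since $1/m$ is 1-Lipschitz and $m\le1$, we have $m(x)\le(1+|x-y|)m(y)$. Hence, for finite $L$, $m$ is essentially constant on a fixed dilate of an $L$-admissible cube, and that dilate is admissible with a larger parameter.

We use the standard one-third trick: the closure of any cube $J$ lies in some $Q\in\bigcup_\tau\mathcal D^\tau$ with $\ell(Q)\le6\ell(J)$. It shows that, if $|x-y|<am(x)$ and $|x-y|_\infty\ge\varepsilon$, then
$$|x-y|^{-d}\lesssim\sum_\tau\ \sum_{Q\in\mathcal D_{L_1}^\tau,\ \ell(Q)\ge\varepsilon}\kappa_Q1_Q(x)1_Q(y).\tag{5}$$
Conversely, if $x\ne y$ lie in a common $L_0$-admissible cube, summing a geometric series gives
$$K(x,y)\approx K(y,x)\approx|x-y|^{-d}\gtrsim\sum_{Q\in\mathcal D^\tau}\kappa_Q1_Q(x)1_Q(y).\tag{6}$$
Transposition preserves $N$ and $A$, and our lower bounds use the kernel only through (6). So each lower bound also holds in starred form.

For finite $\mathcal F\subset\mathcal D^\tau$, let $T_{\mathcal F}:L^p(\sigma)\to L^q(\omega)$ be the operator with the symmetric kernel
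$$|b(x)-b(y)|\sum_{Q\in\mathcal F}\kappa_Q1_Q(x)1_Q(y).$$

Finally, $K$ is real. Applying $\mathcal C$ to real functions therefore gives $N(\operatorname{Re}b),N(\operatorname{Im}b)\le2N(b)$.

## 3. Proof of Theorem 1

**Step 1: $A\lesssim N$.** We may assume that $b$ is real. The Christ–Kiselev theorem [CK] states that, if $T:L^p\to L^q$ is bounded and linear, $p<q$, and the sets $Y_s$ form a nested sequence, then
$$\Big\|\sup_s|T(f1_{Y_s})|\Big\|_q\le C_{p,q}\|T\|\,\|f\|_p.$$
Apply it to $\mathcal C$ and $Y_s=\{b<s\}$. By monotone convergence we may let $s$ range over $\mathbb Q$. For a test function $f\ge0$,
$$\int(b(x)-b(y))_+K(x,y)f(y)\,d\sigma(y)=\lim_{s\uparrow b(x)}\mathcal C(f1_{Y_s})(x).$$
The left side thus has norm $\lesssim N\|f\|_p$. Adding the same estimate for $-b$ gives $A\lesssim N$.

**Step 2: $A\lesssim G_{L_1}+G_{L_1}^*$.** We adapt the bisection idea of [CK] to dyadic cubes. By (5) and monotone convergence, it suffices to bound $T=T_{\mathcal F}$ for finite $\mathcal F\subset\mathcal D_{L_1}^\tau$, with both weights restricted to $X_j$. Then $\|T\|<\infty$. The operator is a direct sum over the maximal cubes of $\mathcal F$. Since $p<q$, we may assume that there is just one, $Q_0$.

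Let $R\subset Q_0$ be dyadic, $x\in R$ and $y\in Q_0\setminus R$. A dyadic cube containing $x$ and $y$ has side $\gtrsim\ell(R)+|x-y|$. So the kernel of $T$ at $(x,y)$ is $\lesssim|b(x)-b(y)|(\ell(R)+|x-y|)^{-d}$. Hölder's inequality and duality give
$$\|1_RT1_{R^c}\|+\|1_{R^c}T1_R\|\le C(G_{L_1}+G_{L_1}^*).$$

Let $f$ be supported in $Q_0$, with $\|f\|_p=1$. The measure $|f|^pd\sigma$ is absolutely continuous, so there is a minimal dyadic cube of mass greater than $1/2$. Its heaviest dyadic child $R$ has mass $\rho\in[2^{-n-1},1/2]$. Therefore
$$\|1_RT(f1_R)+1_{R^c}T(f1_{R^c})\|_q\le\big(\rho^{q/p}+(1-\rho)^{q/p}\big)^{1/q}\|T\|\le(1-\eta)\|T\|,$$
where $\eta=\eta(n,p,q)>0$. It follows that $\|T\|\le C(G_{L_1}+G_{L_1}^*)+(1-\eta)\|T\|$, and we absorb the last term.

**Step 3: $G_{L_0}\lesssim A$.** Again restrict both weights to $X_j$. Fix $Q\subset Q'$ with $Q'$ $L_0$-admissible. Let $c_Q$ be the centre of $Q$ and put $k(y)=1_{Q'}(y)(\ell(Q)+|y-c_Q|)^{-d}$. By (6), the operator with kernel $1_Q(x)|b(x)-b(y)|k(y)$ has norm $\lesssim A$. We may assume that $\omega(Q)$ and $\|k\|_{p'}$ are nonzero.

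Let $c=\langle b\rangle_Q^\omega$, and let $c'$ be the mean of $b$ with respect to $k^{p'}d\sigma$. Test the adjoint on $1_Q$ and the operator on $k^{p'-1}$. Moving absolute values outside the integrals gives
$$\omega(Q)^{1/q}\|(b-c)k\|_{p'}\lesssim A,\qquad \|(b-c')1_Q\|_q\|k\|_{p'}\lesssim A.$$
Also $\|(b-c)1_Q\|_q\le2\|(b-c')1_Q\|_q$. Since $|b(x)-b(y)|\le|b(x)-c|+|b(y)-c|$, the mixed norm defining $G_{L_0}$ is $\lesssim A$. Let $j\to\infty$. The bound for $G_{L_0}^*$ is symmetric. ∎

## 4. Two testing estimates

In Sections 4–8 the weights satisfy (3). For $0\le f\in L^p(\sigma)$ write
$$t_Q=\kappa_Q\int_Qf\,d\sigma,\qquad c_\beta=(1-2^{-n\beta})^{-1}.$$

The first estimate is the median method of [LOR, H]. Let $b$ be real and let $\xi_Q$ be a Lebesgue median of $b$ on $Q$. Given finitely many $L_0$-admissible cubes, choose $X=X_j$ with $|Q\cap X|\ge\frac34|Q|$ for each of them. Define the test functions
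$$\phi_Q^\pm=\langle f\rangle_Q^\sigma\,1_{Q\cap X\cap\{\pm(b-\xi_Q)\ge0\}}.$$
Each of these sets has Lebesgue measure at least $|Q|/4$, hence $\sigma$-measure $\gtrsim\sigma(Q)$. For each $x\in Q$, on one of the two sets $b(x)-b(y)$ has constant sign and modulus at least $|b(x)-\xi_Q|$. By (6),
$$t_Q|b-\xi_Q|\lesssim|\mathcal C\phi_Q^+|+|\mathcal C\phi_Q^-|\quad\text{on }Q.\tag{7}$$

The second uses random signs, as in [H]. For finitely many test functions $\phi_i\ge0$ and functions $g_i\ge0$,
$$\sum_i\int|\mathcal C\phi_i|\,g_i\,d\omega\le N\Big\|\sum_i\phi_i\Big\|_p\Big\|\sum_ig_i\Big\|_{q'}.\tag{8}$$
Indeed, the left side is the expectation of $\int\mathcal C(\sum_i\epsilon_i\phi_i)\sum_i\epsilon_i\operatorname{sgn}(\mathcal C\phi_i)g_i\,d\omega$, where the $\epsilon_i$ are independent signs.

If $N<\infty$, then (7) and its starred form, applied to $\operatorname{Re}b$ and $\operatorname{Im}b$, give $b\in L^q_{\rm loc}(\omega)\cap L^{p'}_{\rm loc}(\sigma)$. The same holds if $[b]+[b]^*<\infty$. We assume this integrability from now on, since otherwise all three quantities in Theorem 2 are infinite.

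## 5. Oscillation as a measure on a tree

The set function $\mu$ is superadditive: $\sum_i\mu(Q_i)\le\mu(Q)$ for disjoint $Q_i\subset Q$. For finite $\mathcal F\subset\mathcal D^\tau$ we may therefore define a nonnegative measure on $\mathcal F$ by
$$\nu(Q)=\mu(Q)-\sum_{Q'}\mu(Q'),$$
where $Q'$ runs over the maximal cubes of $\mathcal F$ strictly inside $Q$. Then $\sum_{P\subseteq Q}\nu(P)=\mu(Q)$.

For a nonnegative sequence $z$ on $\mathcal F$ put $\Sigma z(Q)=\sum_{P\supseteq Q}z_P$. Telescoping gives
$$\|\Sigma z\|_{\ell^s(\nu)}^s=\sum_Q\big[\Sigma z(Q)^s-(\Sigma z(Q)-z_Q)^s\big]\mu(Q).\tag{9}$$
Let $H(\mathcal F)$ be the best constant in
$$\|\Sigma t\|_{\ell^q(\nu)}\le H(\mathcal F)\|f\|_p,\qquad f\ge0.$$
It is finite. By (9), $\|\Sigma z\|_{\ell^q(\nu)}$ is unchanged when $\mathcal F$ is enlarged and $z$ is extended by zero. Hence $H$ is monotone and subadditive in $\mathcal F$. For infinite families, define $H$ as the supremum over finite subfamilies.

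The next lemma is essentially the known theory of Hardy inequalities on trees [ARS, COV]. We include a proof.

**Lemma 4.** $H(\mathcal F)\approx\mathsf B(\mathcal F)$.

*Proof.* We may assume that $\mathcal F$ is finite. Let $H'$ be the best constant in
$$\|\Sigma z\|_{\ell^q(\nu)}\le H'\Big(\sum_Qz_Q^pw_Q^{1-p}\Big)^{1/p}.$$
Given $z$, the function $f=\max_Qz_Q(\kappa_Q\sigma(Q))^{-1}1_Q$ has $t_Q\ge z_Q$ and $\|f\|_p^p\le\sum z_Q^pw_Q^{1-p}$. So $H'\le H$.

Conversely, given $f$, select the maximal cubes of $\mathcal F$. Inside each selected $S$, recursively select the maximal cubes of $\mathcal F$ on which the Lebesgue average of $f\sigma$ is more than twice its average on $S$. They cover at most half of $S$. Put $z_S=t_S$ on selected cubes and $z=0$ elsewhere. A geometric series gives $\Sigma t\le2c_\beta\Sigma z$. By (3),
$$\sum_Sz_S^pw_S^{1-p}=\sum_S(\langle f\rangle_S^\sigma)^p\sigma(S)\lesssim\|M_\sigma f\|_p^p\lesssim\|f\|_p^p.$$
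Thus $H\approx H'$.

For $g\ge0$ on $\mathcal F$, let $\langle g\rangle_Q$ be its $\nu$-average over $\{P:P\subseteq Q\}$. The maximal operator $\mathcal Mg(P)=\max_{Q\supseteq P}\langle g\rangle_Q$ is bounded on $\ell^s(\nu)$ for $s>1$, by Doob's inequality. By duality, $H'$ is the best constant in
$$\Big(\sum_Qw_Q\,\mu(Q)^{p'}\langle g\rangle_Q^{p'}\Big)^{1/p'}\le H'\|g\|_{\ell^{q'}(\nu)}.\tag{10}$$

*The case $p\le q$.* Put
$$\Lambda=\max_R\mu(R)^{-1/q'}\Big(\sum_{Q\subseteq R}w_Q\,\mu(Q)^{p'}\Big)^{1/p'}.$$
Testing (10) on indicators gives $\Lambda\le H'$. For the converse, group the cubes with $\langle g\rangle_Q>2^k$ under the maximal ones. Since $p'\ge q'$, the sum in (10) is
$$\lesssim\Lambda^{p'}\sum_k2^{kp'}\nu(\mathcal Mg>2^k)^{p'/q'}\lesssim\Lambda^{p'}\|\mathcal Mg\|_{\ell^{q'}(\nu)}^{p'}.$$
So $H'\approx\Lambda$. This settles $p=q$.

If $p<q$, the choice $z_Q=w_Q1_{\{Q\supseteq R\}}$ gives $\mathsf B\le H'$. Also $\mu(Q)\le\mathsf B^q(\Sigma w(Q))^{-q/p'}$. Hence, for $P\subseteq R$ with $\mu(R)>0$,
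$$\sum_{P\subseteq Q\subseteq R}w_Q\,\mu(Q)^{p'-1}\le\int_0^\infty\min\{\mu(R),\mathsf B^q\lambda^{-q/p'}\}^{p'-1}d\lambda\lesssim\mathsf B^{p'}\mu(R)^{p'/q'-1}.$$
The integral converges because $q/p>1$. Summing against $\nu(P)$ gives $\Lambda\lesssim\mathsf B$.

*The case $p>q$.* Put $W(P)=\sum_{Q\supseteq P}w_Q\,\mu(Q)^{p'-1}$. Replacing $\langle g\rangle_Q^{p'}$ by $\langle g^{p'}\rangle_Q$ in (10) changes the best constant by a bounded factor. One direction is Jensen's inequality. For the other, apply (10) to $(\mathcal M(g^{p'}))^{1/p'}$ and use $q'>p'$.

After this replacement the sum equals $\sum_Pg(P)^{p'}W(P)\nu(P)$. Since $(q'/p')'=r/p'$, we get $(H')^{p'}\approx\|W\|_{\ell^{r/p'}(\nu)}$. By (9) and $r/p'-1=r/q'$, this is comparable to $\mathsf B^{p'}$. ∎

For finite $L$, let $\mathcal R_L^\tau$ be the family of maximal cubes of $\mathcal D_L^\tau$. Put
$$H_L=\max_\tau H(\mathcal D_L^\tau),\qquad S_L=\max_\tau H(\mathcal R_L^\tau).$$

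**Lemma 5.** If $0<L<L'<\infty$, then $H(\mathcal D_{L'}^\tau\setminus\mathcal D_L^\tau)\lesssim S_L$. Consequently $H_L\approx H_{L'}$.

*Proof.* Put $h(Q)=w_Q^{1/p'}\mu(Q)^{1/q}$. For a disjoint family, Hölder's inequality and its equality case give $H(\mathcal F)=\|h\|_{\ell^r(\mathcal F)}$.

Cubes of $\mathcal G=\mathcal D_{L'}^\tau\setminus\mathcal D_L^\tau$, and cubes of any $\mathcal R_L^{\tau'}$, have side comparable to $m$ at each of their points. So $\mathcal G$ is a union of boundedly many disjoint families. It suffices to show $\|h\|_{\ell^r(\mathcal G)}\lesssim S_L$.

Divide $Q\in\mathcal G$ into $k^n$ equal cells, and consider the subcubes $J$ made of $2^n$ cells. If $k=k(n,L,L')$ is large, the one-third trick puts each $J$ in some $R_J\in\bigcup_{\tau'}\mathcal R_L^{\tau'}$. Let $c_J$ attain the infimum defining $\mu(J)$. If $J$ and $J'$ share a cell, (3) gives
$$|c_J-c_{J'}|^q\omega(Q)\lesssim\mu(J)+\mu(J').$$
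Chaining yields $\mu(Q)\lesssim\sum_J\mu(J)\le\sum_J\mu(R_J)$. The cubes $Q$ and $R_J$ meet and have comparable sides, so $w_Q\approx w_{R_J}$. Thus $h(Q)\lesssim\sum_Jh(R_J)$, and each $R_J$ occurs for boundedly many $Q$. ∎

## 6. Stopping cubes and the upper bound

In Sections 6 and 7, $b$ is real. An *$\varepsilon$-forest* $\mathcal F$ consists of all cubes of $\mathcal D^\tau$ of side at least $\varepsilon$ contained in one of finitely many disjoint dyadic cubes, its *roots*.

Fix $f\ge0$, discard the roots on which $f=0$ a.e., and put $u=\Sigma t$. If $\widehat Q$ is the dyadic parent of $Q$, then
$$t_Q\le2^nt_{\widehat Q},\qquad\sum_{Q\subseteq P}t_Q|Q|\le c_\beta t_P|P|.\tag{11}$$
Let $D=1+2c_\beta$. The family $\mathcal P$ of stopping cubes starts with the roots. The stopping children $\operatorname{ch}(P)$ of $P\in\mathcal P$ are the maximal $R\subset P$ in $\mathcal F$ with $u(R)>Du(P)$. On such a child, $\sum_{Q\subsetneq P}t_Q1_Q>2c_\beta u(P)$. So (11) gives
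$$u(R)\le(1+2^n)Du(P),\qquad\sum_{R\in\operatorname{ch}(P)}|R|\le\frac{t_P}{2u(P)}|P|\le\frac{|P|}2.\tag{12}$$
The sets $E(P)=P\setminus\bigcup\operatorname{ch}(P)$ are disjoint. By (3), each carries a fixed proportion of $\sigma(P)$ and of $\omega(P)$. Define
$$\mathbb E_Ph=h1_{E(P)}+\sum_{R\in\operatorname{ch}(P)}\langle h\rangle_R^\omega1_R.$$
The maximal theorem gives $\sum_P\|\mathbb E_Ph\|_{L^s(\omega)}^s\lesssim\|h\|_{L^s(\omega)}^s$ for $1<s<\infty$. Duality, and the same argument for $\sigma$, give the standard sparse estimates
$$\Big\|\sum_{P\in\mathcal P}\mathbb E_Pg_P\Big\|_{L^s(\omega)}^s\lesssim\sum_{P\in\mathcal P}\|g_P\|_{L^s(\omega)}^s,\qquad\Big\|\sum_{P\in\mathcal P}\langle f\rangle_P^\sigma1_P\Big\|_p\lesssim\|f\|_p.\tag{13}$$

Put $b_P=\langle b\rangle_P^\omega$, $\Delta_P=\mathbb E_P(b-b_P)$ and
$$\Theta=\Big(\sum_{P\in\mathcal P}u(P)^q\|\Delta_P\|_q^q\Big)^{1/q}.$$
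We have
$$(b-b_P)1_P=\Delta_P+\sum_{R\in\operatorname{ch}(P)}(b-b_R)1_R.\tag{14}$$
We claim that
$$\Theta\approx\|u\|_{\ell^q(\nu)}.\tag{15}$$
Let $\pi Q$ be the smallest stopping cube containing $Q$. Then $u(\pi Q)\le u(Q)\le Du(\pi Q)$, and $u$ grows geometrically along $\mathcal P$. Hence
$$\|u\|_{\ell^q(\nu)}^q\approx\sum_{P\in\mathcal P}u(P)^q\mu(P)\approx\sum_{P\in\mathcal P}u(P)^q\|(b-b_P)1_P\|_q^q=:\Xi^q.$$
Since $\mathbb E_P$ is a contraction, $\Theta\le\Xi$. By (14), $\Xi\le\Theta+D^{-1}\Xi$. This proves (15).

**Proposition 6.** For every forest, $\|T_{\mathcal F}\|\lesssim H(\mathcal F)+H^*(\mathcal F)$.

*Proof.* Use $|b(x)-b(y)|\le|b(x)-\xi_Q|+|b(y)-\xi_Q|$. By symmetry it suffices to bound $\sum_Qt_Q\int_Q|b-\xi_Q|g\,d\omega$ for $g\ge0$.

For any real $c$, we have $|b-c|\ge|\xi_Q-c|$ on half of $Q$. So (3) gives $|\xi_Q-c|\lesssim\langle|b-c|\rangle_Q^\omega$, and therefore
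$$\int_Q|b-\xi_Q|g\,d\omega\lesssim\int_Q|b-c|\,M_\omega g\,d\omega.$$
Take $c=b_{\pi Q}$. We have $\sum_{\pi Q=P}t_Q1_Q\le Du(P)1_P$. Iterating (14) and summing a geometric series gives
$$\sum_Qt_Q|b-b_{\pi Q}|1_Q\lesssim\sum_{P\in\mathcal P}u(P)|b-b_P|1_P\lesssim\sum_{R\in\mathcal P}u(R)|\Delta_R|.$$
Since $|\Delta_R|=\mathbb E_R|\Delta_R|$, (13) and (15) bound the $L^q(\omega)$ norm of the last sum by a multiple of $H(\mathcal F)\|f\|_p$. Hölder's inequality finishes the proof. ∎

## 7. The lower bound

Let $T_\varepsilon$ be the operator with kernel
$$|b(x)-b(y)|\,|x-y|^{-d}\,1_{\{|x-y|_\infty\ge\varepsilon,\ |x-y|<am(x)\}},$$
and let $A_\varepsilon$ be its $L^p(\sigma)\to L^q(\omega)$ norm.

**Proposition 7.** There is $\eta>0$ such that, for every $\varepsilon$-forest $\mathcal F\subset\mathcal D_{L_0}^\tau$ and every $0<\delta<1$,
$$H(\mathcal F)\lesssim\delta^{-1}N+\delta^\eta A_\varepsilon.$$

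*Proof.* By (15) we must estimate $\Theta$. Call $P\in\mathcal P$ *thin* if $t_P<\delta u(P)$. This dichotomy is in the spirit of the good-$\lambda$ inequality of [MW]. By (12) and (3),
$$\sum_{R\in\operatorname{ch}(P)}\omega(R)\lesssim\delta^\theta\omega(E(P))\quad\text{if $P$ is thin}.\tag{16}$$
Fix $X$ as in Section 4 for the cubes of $\mathcal F$.

**Step 1: reproducing the potential from a distance.** We construct test functions that vanish near a cube $P$ but have potential $\gtrsim u(P)$ on it. Put
$$F=\max_{Q\in\mathcal F}\frac{1_Q}{\sigma(Q)}\int_{3Q}f\,d\sigma.$$
By the one-third trick and (3), $F$ is dominated by a sum of $2^n$ dyadic maximal functions. So $\|F\|_p\lesssim\|f\|_p$.

Fix a root $Q_0$. For cubes of $\mathcal F$ inside it, define
$$\tilde t_Q=\kappa_Q\int_{3Q\cap Q_0}f\,d\sigma,\qquad\tilde u=\Sigma\tilde t,\qquad U=\sum_Q\tilde t_Q1_Q.$$
Then $\tilde u\ge u$ and $\tilde u(Q_0)=t_{Q_0}$. The inequalities (11) hold for $\tilde t$ with $3^nc_\beta$ in place of $c_\beta$. With $C_1=1+3^nc_\beta$, it follows that
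$$\tilde u(Q)\le(1+2^n)\tilde u(\widehat Q),\qquad U\ge\tilde u(Q)\text{ on }Q,\qquad\frac1{|Q|}\int_QU\,dx\le C_1\tilde u(Q).\tag{17}$$
Moreover,
$$U\ge u(P)\quad\text{on }3P\cap Q_0.\tag{18}$$
To see this, let $y\in3P\cap Q_0$ and $P\subseteq P'\subseteq Q_0$. The dyadic cube $P''\ni y$ of the same size as $P'$ satisfies $P'\subset3P''$. Thus $\tilde t_{P''}\ge t_{P'}$, and we sum over $P'$.

Let $c_2=1/(2C_1)$ and $c_1=c_2/(2+2^{n+1})$. For $k\in\mathbb Z$ define
$$Z_k=\{y\in Q_0\cap X:c_12^k<U(y)\le2^k\},\qquad\psi_{Q_0,k}=F1_{Z_k}.$$
The sets $Z_k$ have bounded overlap, and only finitely many are nonempty.

Suppose that $P\subset Q_0$, $u(P)>2^k$ and $t_{Q_0}\le c_22^k$. We claim that $\psi=\psi_{Q_0,k}$ satisfies
$$\psi=0\text{ on }3P,\qquad\int K(x,y)\psi(y)\,d\sigma(y)\gtrsim2^k\quad(x\in P).\tag{19}$$
The first assertion follows from (18). For the second, let $\mathcal A$ be the set of cubes $Q$ with $P\subseteq Q\subseteq Q_0$ and $c_12^k<\tilde u(Q)\le c_22^k$.

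Along the chain from $Q_0$ to $P$, $\tilde u$ starts at or below $c_22^k$ and ends above it. By (17), its last value not exceeding $c_22^k$ is greater than $2c_12^k$. Hence $\sum_{Q\in\mathcal A}\tilde t_Q\ge c_12^k$.

For $Q\in\mathcal A$, (17) and Chebyshev's inequality show that $c_12^k<U\le2^k$ on at least half of $Q$. So $|Q\cap Z_k|\ge|Q|/4$, and (3) gives $\kappa_Q\int_Q\psi\,d\sigma\gtrsim\tilde t_Q$. Summing over $\mathcal A$ and using (6) proves (19).

Let $\Phi$ be the finite family of all $\psi_{Q_0,k}$ that are nonzero and all $\phi_P^\pm$ with $P\in\mathcal P$. Bounded overlap and (13) give
$$\Big\|\sum_{\phi\in\Phi}\phi\Big\|_p\lesssim\|f\|_p.\tag{20}$$

**Step 2: a pointwise estimate.** If $R$ is a stopping child of a thin cube $P$, put
$$e_R=\Big(\frac1{\omega(E(P))}\int_{E(P)}(T_\varepsilon F)^q\,d\omega\Big)^{1/q}.$$
For all other $R\in\mathcal P$ put $e_R=0$. We claim that every $R\in\mathcal P$ has a constant $\zeta_R$ and functions $\phi_R^1,\phi_R^2\in\Phi$ with
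$$u(R)|b-\zeta_R|\lesssim\delta^{-1}\big(|\mathcal C\phi_R^1|+|\mathcal C\phi_R^2|\big)+e_R\quad\text{on }R.\tag{21}$$

If $R$ is a root, then $u(R)=t_R$ and we use (7) on $R$. Otherwise let $P$ be its stopping parent and $Q_0$ its root. Choose $k$ with $2^k<u(P)\le2^{k+1}$. By (12), $u(R)\approx2^k$. If $P$ is not thin, use (7) on $P$. If $t_{Q_0}>c_22^k$, use (7) on $Q_0$.

In the remaining case $P$ is thin and (19) applies. Choose $x'\in E(P)$ with $T_\varepsilon F(x')\le e_R$. For $x\in R$,
$$(b(x)-b(x'))\int K(x,y)\psi(y)\,d\sigma(y)=\mathcal C\psi(x)-\int(b(x')-b(y))K(x,y)\psi(y)\,d\sigma(y).$$
Where $\psi(y)\ne0$ we have $y\in Q_0\setminus3P$. Hence $K(x,y)\approx|x'-y|^{-d}$, $|x'-y|_\infty\ge\varepsilon$ and $|x'-y|<am(x')$. The last integral is therefore $\lesssim T_\varepsilon F(x')\le e_R$ in modulus. Together with (19), this gives (21) with $\zeta_R=b(x')$.

**Step 3: summation.** For any constant $\zeta$, we have $\|\Delta_R\|_q\le2\|\mathbb E_R|b-\zeta|\|_q$. So (21) yields
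$$\Theta\lesssim\delta^{-1}\sum_{i=1}^2\Big(\sum_R\big\|\mathbb E_R|\mathcal C\phi_R^i|\big\|_q^q\Big)^{1/q}+\Big(\sum_Re_R^q\,\omega(R)\Big)^{1/q}.$$
By (16) and the disjointness of the sets $E(P)$, the last term is
$$\lesssim\delta^{\theta/q}\|T_\varepsilon F\|_q\lesssim\delta^{\theta/q}A_\varepsilon\|f\|_p.$$
For the other terms, dualize with $g_R\ge0$ satisfying $\sum_R\|g_R\|_{q'}^{q'}\le1$. Group the cubes $R$ according to the function $\phi_R^i\in\Phi$. Then (8), (13) and (20) give
$$\sum_R\int|\mathcal C\phi_R^i|\,\mathbb E_Rg_R\,d\omega\le N\Big\|\sum_{\phi\in\Phi}\phi\Big\|_p\Big\|\sum_R\mathbb E_Rg_R\Big\|_{q'}\lesssim N\|f\|_p.$$
This proves the proposition with $\eta=\theta/q$. ∎

## 8. Proofs of Theorem 2 and Corollary 3

We have $\mu_b\approx\mu_{\operatorname{Re}b}+\mu_{\operatorname{Im}b}$. By (9), the same comparison holds for $H$. In view of Lemma 4 and the end of Section 2, we may assume that $b$ is real.

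**The case $a<\infty$.** Since $m(x)\to0$ at infinity, the cubes of $\mathcal D_L^\tau$ of side at least $\varepsilon$ form a finite $\varepsilon$-forest. Let $Y_{L,\varepsilon}<\infty$ be the maximum over $\tau$ of $H+H^*$ on these forests. By (5) and Proposition 6,
$$A_\varepsilon\lesssim Y_{L_1,\varepsilon}.\tag{22}$$
Letting $\varepsilon\to0$ and using Lemmas 4 and 5 gives $N\le A\lesssim[b]+[b]^*$.

Conversely, suppose $N<\infty$. For finitely many disjoint $L_0$-admissible cubes, (7) and (8) give
$$\Big(\sum_Qt_Q^q\,\mu(Q)\Big)^{1/q}\lesssim\sum_\pm\Big\|\sum_Q1_Q|\mathcal C\phi_Q^\pm|\Big\|_q\lesssim N\|f\|_p.$$
Thus $S_{L_0}+S_{L_0}^*\lesssim N$. By (22) and Lemma 5, $A_\varepsilon\lesssim Y_{L_0,\varepsilon}+N$. Proposition 7 and its starred form now give, for some $\eta>0$,
$$Y_{L_0,\varepsilon}\le C\delta^{-1}N+C\delta^\eta\,(Y_{L_0,\varepsilon}+N).$$
The constant $C$ is independent of $\varepsilon$ and $\delta$. Fix $\delta$ with $C\delta^\eta\le1/2$, absorb, and let $\varepsilon\to0$. We obtain $H_{L_0}+H_{L_0}^*\lesssim N$. Lemmas 4 and 5 give $[b]+[b]^*\lesssim N$.

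**The case $a=\infty$.** Every finite subfamily of $\mathcal D^\tau$ lies in a forest. So (5), Proposition 6 and Lemma 4 give $A\lesssim[b]+[b]^*$.

The preceding proof of $H_1+H_1^*\lesssim N$ used the kernel $K$ only through (6), and never used its vanishing. Running it with the parameter $a=1$ in $L_0$, $L_1$ and $T_\varepsilon$ therefore gives $H_1+H_1^*\lesssim N$ here too.

The hypotheses and the grids are invariant under dilation by $4^j$, and $H$ and $N$ scale by the same factor. Hence the same bound holds, uniformly in $j$, for the families
$$\{Q\in\mathcal D^\tau:\ell(Q)\le4^jm(4^{-j}x)\text{ for all }x\in Q\}.$$
These exhaust $\mathcal D^\tau$ as $j\to\infty$. Lemma 4 gives $[b]+[b]^*\lesssim N$.

**Compactness.** Andô's theorem [A] states that, for $1<q<p<\infty$, an integral operator from $L^p$ to $L^q$ is compact if the modulus of its kernel defines a bounded operator. (The $\sigma$-finite case reduces to finite measures by a change of density.) It applies because $A\lesssim N$. This proves Theorem 2. ∎

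**Proof of Corollary 3.** Take $v_1=v_2=1$ in (2). These weights are essentially constant on admissible cubes, so they satisfy (3). Fix a maximal cube of $\mathcal D_1^\tau$, with centre $x_0$, and put $\rho=e^{-\beta|x_0|^2}$. For its subcubes $Q$,
$$\rho^{p'}w_Q\approx\gamma(Q)^{p'(\beta-1/p)},\qquad\rho^{-q}\mu(Q)\approx\inf_c\int_Q|b-c|^q\,d\gamma.$$
Each of the three formulas for $\mathsf B$ is unchanged when $(w,\mu)$ is replaced by $(\rho^{p'}w,\rho^{-q}\mu)$ inside each maximal cube. This proves the first assertion.

If $\beta<1/p$, the sum $\sum_{Q\supseteq R}\gamma(Q)^{p'(\beta-1/p)}$ is comparable to its term $Q=R$. The starred sum behaves in the same way if $\beta<1/q'$. This gives (4). ∎

## 9. Two examples

**Single cubes do not suffice, even without weights.** In Corollary 3 take $p=q=2$ and $\beta=1/2$, so that $w_Q=1$. Let
$$b(x)=|x|^{-n/2}\big(\log(1/|x|)\big)^{-3/4}1_{\{0<|x|<1/2\}}.$$
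Then $b\in L^2(\gamma)$, so the Campanato quantity (4) is finite. But $\mu([0,2^{-j})^n)\approx j^{-1/2}$ for large $j$, and the sum of the squares diverges. Hence $[b]=\infty$, and the commutator is unbounded on $L^2(\gamma)$.

**The equivalence $N\approx A$ fails for arbitrary weights when $p=q$.** Take $n=3$, $a=\infty$, $K(x,y)=|x-y|^{-2}$, $b(x)=x_1$ and $\sigma=\omega=1_{\mathbb R\times[0,1]^2}$. With the last two coordinates of $x$ and $y$ fixed, the commutator kernel is $s/(s^2+h^2)$, where $s=x_1-y_1$ and $h^2\le2$. These conjugate Poisson kernels are bounded on $L^p(\mathbb R)$ uniformly in $h$. Minkowski's inequality gives $N<\infty$. Their moduli dominate $|s|/(s^2+2)\notin L^1(\mathbb R)$, so $A=\infty$.
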